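\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{\textsc{A Banach space with dominated quadratic polynomials and a non-dominated bilinear form}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a separable Banach space of cotype 2 on which every continuous scalar-valued 2-homogeneous polynomial is integral and 1-dominated, although some continuous bilinear form is $r$-dominated for no $r\geq1$. Thus the injective and projective norms can be equivalent on the symmetric tensors of order two without being equivalent on all tensors. More generally, the codimensions of the dominated forms among the symmetric forms and among the antisymmetric forms can be prescribed independently.
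\end{abstract}

\section*{Introduction}

Dominated multilinear mappings and polynomials, which go back to Pietsch \cite{pietsch}, are among the basic nonlinear counterparts of absolutely summing operators. A recurrent task in their theory is to find the Banach spaces on which \emph{all} scalar-valued mappings of a given degree are dominated. In degree $m\geq3$ no infinite dimensional space has this property. This was proved for multilinear forms by Jarchow, Palazuelos, P\'erez-Garc\'ia and Villanueva \cite{Jar}, and for homogeneous polynomials by Botelho, Pellegrino and Rueda \cite{BPR1}.

Degree two is the only nonlinear degree left, and there coincidence does occur. All bilinear forms are 2-dominated on $C(K)$, by Grothendieck's theorem, and on the disc algebra, by Bourgain's \cite{bourgain}. They are even integral and 1-dominated on the spaces with which Pisier \cite{acta} refuted Grothendieck's conjecture on tensor products (see \cite{BPR2}). In each of these examples the coincidence for polynomials comes from the coincidence for bilinear forms. Both \cite{BPR1} and \cite{BPR2} point out that results on forms need not transfer to polynomials, and both find separate arguments for the latter. The following question is implicit in these papers:

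\medskip

\noindent\textbf{Problem 1.} Suppose that every continuous scalar-valued 2-homogeneous polynomial on $X$ is $r$-dominated. Must every continuous bilinear form on $X$ be $t$-dominated for some $t$?

\medskip

The answer is yes when $X$ is isomorphic to $X\oplus X$, since a bilinear form on $X$ is a polynomial on $X\oplus X$ (compare D\'iaz and Dineen \cite{DD}). In general polynomials see only the symmetric forms, so what is at stake is whether these exert any control over the antisymmetric ones. This suggests a more demanding question:

\medskip

\noindent\textbf{Problem 2.} Given integers $s,a\geq0$, is there an infinite dimensional Banach space on which the dominated forms are all integral, and have codimension $s$ among the symmetric forms and codimension $a$ among the antisymmetric forms?

\medskip

Pisier's spaces settle the case $s=a=0$. In Section \ref{solution} we answer Problem 2 affirmatively in all other cases, for real and for complex scalars (Theorem \ref{main}). Taking $s=0$ and $a=1$ answers Problem 1 in the negative, with every polynomial integral and 1-dominated. It also shows that the symmetric version of Grothendieck's tensor product problem has solutions that do not solve the original one.

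On a space of cotype 2, all bilinear forms are 1-dominated if and only if $X\widehat\otimes_\varepsilon X=X\widehat\otimes_\pi X$ \cite{BPR2}. Our example has cotype 2, so this characterization fails for polynomials. We do not decide the conjecture of \cite{BPR2} that, for bilinear forms, the cotype assumption is superfluous.

\section{Notation}

Scalars are real until Theorem \ref{main}. The spaces of continuous bilinear forms and of continuous scalar-valued 2-homogeneous polynomials on $X$ are $\mathcal L(^2X)$ and $\mathcal P(^2X)$. We write $\|(x_j)\|_{w,r}=\sup_{\varphi\in B_{X^*}}(\sum_j|\varphi(x_j)|^r)^{1/r}$. A form $A\in\mathcal L(^2X)$ is \emph{$r$-dominated} if there is a constant $C$ such that
\[
\Big(\sum_j|A(x_j,y_j)|^{r/2}\Big)^{2/r}\leq C\,\|(x_j)\|_{w,r}\|(y_j)\|_{w,r}
\]
for all finite sequences. It is \emph{integral} if it is bounded on $X\otimes_\varepsilon X$, and \emph{extendible} if it extends continuously to every Banach space containing $X$. A polynomial has one of these properties when its symmetric bilinear form does. The $r$-dominated forms and polynomials constitute $\mathcal L_{d,r}(^2X)$ and $\mathcal P_{d,r}(^2X)$.

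The Euclidean norm is $|\cdot|$, and $\|\cdot\|_\tr$, $\|\cdot\|_\HS$ are the trace and Hilbert--Schmidt norms. A space is \emph{$d$-Euclidean} if it is $d$-isomorphic to a Hilbert space. For a form $A$ on $E$ and an operator $V\colon\ell_2^n\to E$ we put
\[
A[V]=\big(A(Ve_i,Ve_j)\big)_{i,j\leq n},\qquad\text{so that}\qquad A[VT]=T^tA[V]T .
\]

The cube $D_n=\{-1,1\}^n$ carries the uniform probability, and $\varepsilon_1,\ldots,\varepsilon_n$ are its coordinates. We denote by $R$ the projection onto the Walsh functions of degree one. For $0<t\leq1$, $N_t$ multiplies the Walsh functions of degree $k$ by $t^k$. Being a convolution with a probability measure, $N_t$ is a contraction on every $L_p(D_n;E)$.

Let $g(E)$ be the least constant $K$ such that
\begin{equation}\label{g}
\Big|\sum_{i=1}^n\langle wx_i,e_i\rangle\Big|\leq K\|w\|\,\E\Big\|\sum_{i=1}^n\varepsilon_ix_i\Big\|
\end{equation}
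for all $n$, all operators $w\colon E\to\ell_2^n$ and all $x_1,\ldots,x_n\in E$. This condition comes from the theory of spaces of cotype 2 that satisfy Grothendieck's theorem \cite[Chapter 6]{cbms}.

Fix $s,a\geq0$ with $q=s+a\geq1$. Put $\sigma_l=1$ for $l\leq s$ and $\sigma_l=-1$ for $s<l\leq q$. A \emph{system} on $E$ is a tuple $\Theta=(\Theta^1,\ldots,\Theta^q)$ of bilinear forms of norm at most one with $\Theta^l(y,x)=\sigma_l\Theta^l(x,y)$. Let $\mathcal M_n$ be the space of tuples $\Sigma=(\Sigma^1,\ldots,\Sigma^q)$ of $n\times n$ matrices with $(\Sigma^l)^t=\sigma_l\Sigma^l$, normed by $\|\Sigma\|=\max_l\|\Sigma^l\|_\HS$. Matrix operations on tuples are performed coordinatewise, and $\Theta[V]=(\Theta^l[V])_l\in\mathcal M_n$.

\section{The solution of Problem 2}\label{solution}

Pisier enlarges a space step by step, using an extension device of Kislyakov \cite{kis}, until $\|A[V]\|_\tr\leq C\|A\|\|V\|^2$ holds for all $A$ and $V$. This makes every form 2-dominated. We follow his scheme, but carry a system $\Theta$ along and impose the estimate only when $\Theta[V]=0$. Two things must then be proved: that $\Theta$ survives each step with no increase in norm, and that no other non-dominated form survives the whole process.

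We shall use the following known facts.

\begin{lemma}\label{known}
{\rm (a) \cite{LO}} In every normed space, $(\E\|\sum\varepsilon_ix_i\|^2)^{1/2}\leq\sqrt2\,\E\|\sum\varepsilon_ix_i\|$.\\
{\rm (b) (\cite{ST}, \cite[Chapter 6]{vol})} For every $c$ there is $c'$ with the following property. If a norm on $\mathbb R^m$ satisfies $\|\cdot\|\leq|\cdot|$ and its unit ball has volume at most $c^m\vol(B_{\ell_2^m})$, then $\mathbb R^m$ is the orthogonal sum of two subspaces on each of which $|\cdot|\leq c'\|\cdot\|$.\\
{\rm (c) \cite{RS}} If $\mathcal K\subseteq\mathbb R^\nu$ is a symmetric convex body and $M$ is a $k$-dimensional subspace, then $\vol(P_{M^\perp}\mathcal K)\,\vol(\mathcal K\cap M)\leq\binom\nu k\vol(\mathcal K)$.\\
{\rm (d) \cite[Chapter 9]{DJT}} Every 2-dominated form can be written as $\langle w_1x,w_2y\rangle$, where $w_1,w_2$ are bounded operators into a Hilbert space.\\
{\rm (e)} A bilinear form that is extendible, or $r$-dominated for some $r\geq1$, is 2-dominated.
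\end{lemma}

In (e), the first case is Grothendieck's theorem. The second follows by applying \cite[Lemmas 2.1(b) and 2.3]{BPR1} to the polynomial $(x,y)\mapsto A(x,y)$ on $X\oplus X$.

\begin{lemma}\label{basic}
{\rm (a)} $g(\ell_1^k)\leq\sqrt2$ and $g(E\oplus_1F)=\max\{g(E),g(F)\}$. If $g(E)<\infty$, then $E$ has cotype 2.\\
{\rm (b)} For every $w\colon E\to\ell_2^n$ there is $\Phi\colon E\to L_\infty(D_n)$ with $\|\Phi\|\leq g(E)\|w\|$ and $R\Phi x=\sum_i\langle wx,e_i\rangle\varepsilon_i$.\\
{\rm (c)} $\|A[V]\|_\HS\leq g(E)\|A\|\|V\|^2$ for every form $A$ on $E$ and every $V\colon\ell_2^n\to E$.
\end{lemma}

\begin{proof}
(a) In $\ell_1^k$ the left side of (\ref{g}) is at most $\|w\|\sum_j(\sum_ix_i(j)^2)^{1/2}$, and Lemma \ref{known}(a) applies. The formula for sums is immediate. For the cotype, take $wx=(\|x_i\|\varphi_i(x))_i$, where $\varphi_i\in B_{E^*}$ norms $x_i$.

(b) Extend the functional $\sum\varepsilon_ix_i\mapsto\sum\langle wx_i,e_i\rangle$ to $L_1(D_n;E)$ by the Hahn--Banach theorem.

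(c) Apply (b) to $wx=(A(Ve_i,x))_i$, which has norm at most $\|A\|\|V\|$. By Bessel's inequality, $\sum_j|wVe_j|^2\leq\E\sum_j(\Phi Ve_j)^2\leq\|\Phi\|^2\|V\|^2$.
\end{proof}

The next lemma is the mechanism of \cite{acta} and \cite[Chapter 10]{cbms}, adapted to the constant $g$.

\begin{lemma}\label{push}
Let $S$ be a $d$-Euclidean subspace of a finite dimensional space $B$, and let $\beta=6\sqrt d$.\\
{\rm (a)} Any $z_1,\ldots,z_n\in B/S$ have representatives $b_i\in B$ with $\E\|\sum\varepsilon_ib_i\|\leq\beta\,\E\|\sum\varepsilon_iz_i\|$. In particular $g(B/S)\leq\beta g(B)$.\\
{\rm (b)} Suppose that $B$ is isometric to $\ell_1^k$, that $E$ is finite dimensional with $g(E)\leq K$, where $K\geq3\beta$, and that $u\colon S\to E$ has norm at most $1/(2+2\beta)$. Then
\[
E'=(E\oplus_1B)/\{(uf,-f):f\in S\}
\]
contains $E$ isometrically, and $g(E')\leq K$.
\end{lemma}

\begin{proof}
(a) Choose an odd function $b\colon D_n\to B$ such that $b(\varepsilon)$ is a representative of $\sum\varepsilon_iz_i$ of minimal norm. Then $b-Rb$ takes values in $S$ and involves only degrees $\geq3$. Since $N_tb=tRb+N_t(b-Rb)$, in the norm of $L_2(D_n;B)$ we have
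\[
t\|Rb\|\leq\|b\|+dt^3(\|b\|+\|Rb\|).
\]
With $t^2=1/(2d)$ this gives $\|Rb\|\leq4\sqrt d\,\|b\|$. Let $b_i$ be the coefficients of $Rb$ and use Lemma \ref{known}(a).

(b) The inclusion of $E$ is isometric because $\|u\|\leq1$. Given $z_1,\ldots,z_n\in E'$, let $(x(\varepsilon),b(\varepsilon))$ be a representative of $\sum\varepsilon_iz_i$ of minimal norm. Applying (a) to the images of the $z_i$ in $B/S$, we find representatives $(x_i,b_i)$ of $z_i$ with $\E\|\sum\varepsilon_ib_i\|\leq\beta\,\E\|b\|$. The function $f=b-\sum\varepsilon_ib_i$ takes values in $S$, and $\sum\varepsilon_ix_i=x+uf$. Hence $\E\|\sum\varepsilon_ix_i\|\leq\E\|x\|+\frac12\E\|b\|$. If $w\colon E'\to\ell_2^n$ is a contraction, then (\ref{g}) in $E$ and in $B$ yields
\[
\Big|\sum\langle wz_i,e_i\rangle\Big|\leq K\Big(\E\|x\|+\tfrac12\E\|b\|\Big)+\sqrt2\beta\,\E\|b\|\leq K\,\E\Big\|\sum\varepsilon_iz_i\Big\|.\qedhere
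\]
\end{proof}

Like Pisier's construction, ours needs an orthogonal splitting of Kashin type \cite{kashin} into three pieces. The additional point is that the splitting can be fitted to a given operator. The successive corrections in the proof are in the spirit of Blei's proof of Grothendieck's inequality \cite{blei} and of Pisier's factorization theorem \cite[Chapter 4]{cbms}.

\begin{lemma}\label{split}
There is an absolute constant $C_0\geq1$ with the following property. Let $Q$ be finite dimensional with $g(Q)\leq K$, where $K\geq1$, and let $w\colon Q\to\ell_2^n$ be a contraction. Then there are $N\geq n$, an orthogonal decomposition
\[
L_2(D_N)=H\oplus Y_+\oplus Y_-,\qquad H=\mathrm{span}\{\varepsilon_1,\ldots,\varepsilon_n\},
\]
and operators $T_\pm\colon Q\to L_\infty(D_N)$ of norm at most $4K^{3/2}$, such that\\
{\rm (i)} $T_\pm x-\sum_{i\leq n}\langle wx,e_i\rangle\varepsilon_i\in Y_\pm$ for every $x\in Q$;\\
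{\rm (ii)} $\|f\|_2\leq C_0\|f\|_1$ whenever $f\in H\oplus Y_+$ or $f\in H\oplus Y_-$.
\end{lemma}

\begin{proof}
Given any operator $v$ from $Q$ into a space $\ell_2^m$, take the odd part of the operator supplied by Lemma \ref{basic}(b) and compose it with $t^{-1}N_t$, where $t^2=1/(2K)$. The result is an operator $\Phi\colon Q\to L_\infty(D_m)$, whose values are odd functions, such that
\begin{equation}\label{step}
\begin{gathered}
\Phi x=\sum_i\langle vx,e_i\rangle\varepsilon_i+\psi x,\qquad R\psi x=0,\\
\|\Phi\|\leq\sqrt2K^{3/2}\|v\|,\qquad\|\psi\colon Q\to L_2\|\leq\tfrac12\|v\|.
\end{gathered}
\end{equation}
Put $w_1=w$. Having obtained $\Phi_k,\psi_k$ from $v=w_k$, choose $w_{k+1}\colon Q\to\ell_2^{\dim Q}$ with
\[
\langle w_{k+1}x,w_{k+1}y\rangle=\langle\psi_kx,\psi_ky\rangle\qquad(x,y\in Q).
\]
Then $\|w_k\|\leq2^{1-k}$. Stop at an index $h\geq2$ with $\sqrt{\dim Q}\,\|w_h\|\leq1$, and there set $\Phi_hx=\sum_i\langle w_hx,e_i\rangle\varepsilon_i$ and $\psi_h=0$, so that $\|\Phi_h\|\leq1$. Realize $\Phi_1,\ldots,\Phi_h$ on disjoint sets of coordinates of one cube $D_N$, with $\Phi_1$ on the first $n$. Define
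\[
T_\pm=\sum_{k=1}^h(\pm1)^{k-1}\Phi_k,\qquad U_\pm=\psi_1+\sum_{k=2}^h(\pm1)^{k-1}\Phi_k,\qquad J_\pm=U_\pm(Q).
\]
By (\ref{step}), $\|T_\pm\|\leq2\sqrt2K^{3/2}+1\leq4K^{3/2}$. The spaces $J_\pm$ are orthogonal to $H$. They are also orthogonal to each other: with $c_k=\langle\psi_kx,\psi_ky\rangle$,
\[
\langle U_+x,U_-y\rangle=c_1+\sum_{k=2}^h(-1)^{k-1}(c_{k-1}+c_k)=0 .
\]

Let $f\in H\oplus J_\pm$, say $f\in H+U_\pm x$. Then
\[
\|f-Rf\|_2^2=\sum_{k\geq1}\|\psi_kx\|_2^2=\sum_{k\geq2}|w_kx|^2\leq\|Rf\|_2^2 .
\]
Normalize so that $\|Rf\|_2=1$; then $\|f\|_2\leq\sqrt2$. Since $\E(Rf)^4\leq3$, the part of $Rf$ where $|Rf|>5$ has $L_2$-norm at most $\sqrt3/5$. So $1=\langle f,Rf\rangle\leq5\|f\|_1+\sqrt6/5$, and $\|f\|_1\geq1/10$. Consequently
\begin{equation}\label{fifteen}
\|f\|_2\leq15\|f\|_1\qquad\text{on }H\oplus J_+\text{ and on }H\oplus J_-.
\end{equation}

It remains to distribute the orthogonal complement of $M=H\oplus J_+\oplus J_-$. Adding unused coordinates, we may assume that $k=\dim M$ is at most half of $\nu=2^N$. Measure volumes by the inner product of $L_2(D_N)$, and write $v_j=\vol(B_{\ell_2^j})$. The unit ball $\mathcal K$ of $L_1(D_N)$ contains that of $L_2(D_N)$, and $\vol(\mathcal K)\leq e^\nu v_\nu$. As $v_\nu\leq v_kv_{\nu-k}$, Lemma \ref{known}(c) gives
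\[
\vol(P_{M^\perp}\mathcal K)\leq(2e)^\nu v_{\nu-k}\leq(2e)^{2(\nu-k)}v_{\nu-k}.
\]
The body $P_{M^\perp}\mathcal K$ is the unit ball of the norm $\mathrm{dist}_{L_1}(\cdot,M)$ on $M^\perp$. By Lemma \ref{known}(b) there is an orthogonal decomposition $M^\perp=G_+\oplus G_-$ such that $\|f''\|_2\leq c'\,\mathrm{dist}_{L_1}(f'',M)$ for $f''\in G_\pm$, with $c'$ absolute.

Put $Y_\pm=J_\pm\oplus G_\pm$, so that (i) holds. Let $f=f'+f''$ with $f'\in H\oplus J_\pm$ and $f''\in G_\pm$. Then $\|f''\|_2\leq c'\|f\|_1$, and (\ref{fifteen}) gives $\|f'\|_2\leq15(\|f\|_1+\|f''\|_2)$. This proves (ii) with $C_0=15+16c'$.
\end{proof}

From now on we fix the absolute constants
\[
\beta_0=6(\sqrt2C_0)^{1/2},\qquad K=3\beta_0,\qquad\eta=\min\Big\{\frac1{C_0(2+2\beta_0)},\ \frac1{4(11K)^{3/2}}\Big\}.
\]
Given a system $\Theta$ on $E$, call $V\colon\ell_2^n\to E$ \emph{admissible} if $\Theta[V]=0$ and $\frac13|x|\leq\|Vx\|\leq|x|$ for all $x$. The following lemma is the main step.

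\begin{lemma}\label{gadget}
Let $E$ be finite dimensional with $g(E)\leq K$, let $\Theta$ be a system on $E$, let $V\colon\ell_2^n\to E$ be admissible and let $U$ be an orthogonal $n\times n$ matrix. Then $E$ is contained isometrically in a finite dimensional space $E'$ such that $g(E')\leq K$, $\Theta$ extends to a system on $E'$, and
\[
|\tr(A[V]U)|\leq\eta^{-2}\|A\|\qquad\text{for every }A\in\mathcal L(^2E').
\]
\end{lemma}

\begin{proof}
Put $V_+=V$ and $V_-=VU$, and let $x\mapsto\bar x$ be the quotient map onto $E/V(\ell_2^n)$. The range of $V$ is 3-Euclidean, so $g(E/V(\ell_2^n))\leq11K$ by Lemma \ref{push}(a). Since $\Theta[V]=0$, the formula
\[
w^l_\pm\bar x=\big(\Theta^l(V_\pm e_i,x)\big)_{i\leq n}
\]
defines $2q$ contractions from this quotient into $\ell_2^n$. Together they define a contraction on the $\ell_1$-sum $Q$ of $2q$ copies of the quotient, and $g(Q)\leq11K$. Apply Lemma \ref{split} to it, and let $T^l_\pm$ be the restriction of $T_\pm$ to the copy with index $(l,\pm)$. Then $\|T^l_\pm\|\leq1/\eta$.

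Let $pf=(\langle f,\varepsilon_i\rangle)_{i\leq n}$, and set
\[
B=L_1(D_N)\oplus_1L_1(D_N),\qquad S=(H\oplus Y_-)\oplus(H\oplus Y_+)\subseteq B,
\]
\[
u\colon S\to E,\qquad u(f_+,f_-)=\eta\,(V_+pf_++V_-pf_-).
\]
By Lemma \ref{split}(ii), $S$ is $\sqrt2C_0$-Euclidean and $\|u\|\leq\eta C_0$. So Lemma \ref{push}(b) provides a space $E'\supseteq E$ with $g(E')\leq K$.

To extend the system, let $T^l\bar x=\eta\,(T_+^l\bar x,T_-^l\bar x)\in B^*$. Each $T^l$ is a contraction. By Lemma \ref{split}(i) and the orthogonality of $H$, $Y_+$, $Y_-$,
\begin{equation}\label{compat}
\langle T^l\bar x,f\rangle=\Theta^l(uf,x)\qquad(x\in E,\ f\in S).
\end{equation}
On $E\oplus_1B$ consider the form
\[
\big((x,b),(x',b')\big)\longmapsto\Theta^l(x,x')+\langle T^l\bar x',b\rangle+\sigma_l\langle T^l\bar x,b'\rangle .
\]
It has the symmetry of $\Theta^l$, and its norm is at most one because the sum is an $\ell_1$-sum. It vanishes when $(x,b)=(uf,-f)$ with $f\in S$. Indeed, the first two terms cancel by (\ref{compat}), and the third is zero because $uf$ lies in the range of $V$. By symmetry the same holds in the second variable. The form therefore passes to $E'$, where it extends $\Theta^l$.

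Finally, let $\iota_\pm\colon L_1(D_N)\to E'$ be the contractions induced by the two summands of $B$. By the definition of $E'$, $\iota_+$ vanishes on $Y_-$, $\iota_-$ vanishes on $Y_+$, and $\iota_\pm\varepsilon_i=\eta V_\pm e_i$ for $i\leq n$. For $\omega\in D_N$ the function $\delta_\omega=2^N\mathbf 1_{\{\omega\}}$ has $L_1$-norm one, and $\E_\omega\,\delta_\omega\otimes\delta_\omega=\sum_\phi\phi\otimes\phi$ for every orthonormal basis $(\phi)$ of $L_2(D_N)$. Choosing a basis adapted to $H\oplus Y_+\oplus Y_-$, we obtain
\[
\E_\omega A(\iota_+\delta_\omega,\iota_-\delta_\omega)=\eta^2\sum_{i\leq n}A(Ve_i,VUe_i)=\eta^2\,\tr(A[V]U).
\]
The left side is at most $\|A\|$ in absolute value.
\end{proof}

A second kind of step will keep the forms $\Theta^l$ far from being dominated.

\begin{lemma}\label{ref}
For each $n$ there are a space $Z_n$, isometric to some $\ell_1^k$, and a system $\Theta$ on $Z_n$ with the following property. If $\Sigma\in\mathcal M_n$, $t>0$ and $t^2\geq32\|\Sigma\|$, then some $W\colon\ell_2^n\to Z_n$ satisfies
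\[
\Theta[W]=\Sigma\qquad\text{and}\qquad\frac t{\sqrt2}|x|\leq\|Wx\|\leq t|x|\quad(x\in\ell_2^n).
\]
\end{lemma}

\begin{proof}
Let $j\colon\ell_2^n\to L_1(D_n)$ be given by $je_i=\varepsilon_i$. Two applications of Lemma \ref{known}(a) show that $\|(m_{ik})\|_\HS\leq2\,\E|\sum m_{ik}\varepsilon_i\varepsilon'_k|$, where $\varepsilon'$ is an independent copy of $\varepsilon$. By the Hahn--Banach theorem, every matrix of Hilbert--Schmidt norm at most $1/2$ equals $A[j]$ for a form $A$ on $L_1(D_n)$ whose kernel is bounded by one. Taking symmetric or antisymmetric parts, we get for each $\Gamma\in\mathcal M_n$ with $\|\Gamma\|\leq1/2$ a system $\Theta_\Gamma$ on $L_1(D_n)$ such that $\Theta_\Gamma[j]=\Gamma$.

Let $\mathcal N$ be a finite $\frac14$-net of the ball of radius $\frac12$ in $\mathcal M_n$, with $0\in\mathcal N$. Let $Z_n$ be the $\ell_1$-sum of copies of $L_1(D_n)$ indexed by $\mathcal N$, and let $\Theta$ be the direct sum of the $\Theta_\Gamma$. By homogeneity we may take $t=4$, so that $\|\Sigma\|\leq1/2$. Then $\Sigma=\sum_{k\geq0}2^{-k}\Gamma_k$ with $\Gamma_k\in\mathcal N$. Collecting terms, $\Sigma=\sum_{\Gamma\in\mathcal N}c_\Gamma\Gamma$ with $c_\Gamma\geq0$ and $\sum\sqrt{c_\Gamma}\leq\sum2^{-k/2}<4$. Increase the coefficient of $\Gamma=0$ until $\sum\sqrt{c_\Gamma}=4$, and put $W=(\sqrt{c_\Gamma}\,j)_{\Gamma\in\mathcal N}$.
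\end{proof}

\begin{theorem}\label{construction}
There are a separable real Banach space $X$ and a system $\Theta$ on $X$ such that:\\
{\rm (i)} $X$ is the closure of an increasing union of finite dimensional subspaces $E_k$ with $g(E_k)\leq K$;\\
{\rm (ii)} no nontrivial linear combination of $\Theta^1,\ldots,\Theta^q$ is 2-dominated;\\
{\rm (iii)} for every $A\in\mathcal L(^2X)$ there are scalars $\lambda_l$ such that $A-\sum_l\lambda_l\Theta^l$ is 2-dominated.
\end{theorem}

\begin{proof}
Starting from $E_0=\{0\}$, we build finite dimensional spaces $E_0\subseteq E_1\subseteq\cdots$, with $g(E_k)\leq K$ and with compatible systems $\Theta$, by alternating two operations. The first is $E_{k+1}=E_k\oplus_1Z_n$, with the direct sum of the two systems; each $n$ is used infinitely often. The second is Lemma \ref{gadget}. For given $k$ and $n$, the pairs $(V,U)$ with $V\colon\ell_2^n\to E_k$ admissible and $U$ orthogonal have a countable dense subset, and they remain admissible at later stages. A diagonal enumeration ensures that all pairs in these countable sets are eventually treated. Let $X$ be the completion of $X_0=\bigcup_kE_k$. Then (i) holds and $\Theta$ extends to $X$.

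To prove (ii), let $A=\sum\lambda_l\Theta^l$ be 2-dominated with constant $C$, and fix $l$. For even $n$ choose an orthogonal matrix $U$ with $U^t=\sigma_lU$. By Lemma \ref{ref} there is $W\colon\ell_2^n\to X$ with $\|W\|^2\leq32\sqrt n$, $\Theta^l[W]=U$ and $\Theta^{l'}[W]=0$ for $l'\neq l$. Then
\[
n|\lambda_l|=\sum_{i\leq n}|A(We_i,WU^te_i)|\leq32C\sqrt n .
\]
As $n$ is arbitrary, $\lambda_l=0$.

To prove (iii), let $\|A\|\leq1$. From here on all operators $V,W$ take values in $X_0$, and $C$ denotes absolute constants. By the construction, continuity and trace duality,
\begin{equation}\label{adm}
\|A[V]\|_\tr\leq\eta^{-2}\qquad\text{for every admissible }V.
\end{equation}

We first show that $\Theta[V]$ nearly determines $A[V]$:
\begin{equation}\label{key}
\Theta[V]=\Theta[V']\quad\Longrightarrow\quad\|A[V]-A[V']\|_\tr\leq C\max\{\|V\|,\|V'\|\}^2 .
\end{equation}
We may assume that the maximum is 1. Then $\|\Theta[V]\|\leq K$ by Lemma \ref{basic}(c). Choose $k$ such that $E_k$ contains the ranges of $V$ and $V'$ and $E_{k+1}=E_k\oplus_1Z_n$. Lemma \ref{ref}, with $t=\sqrt{32K}$, gives $W\colon\ell_2^n\to Z_n$ with $\Theta[W]=-\Theta[V]$. The two summands of $E_{k+1}$ are orthogonal for every $\Theta^l$, so $\Theta[V\pm W]=0$. Moreover $\|(V\pm W)x\|=\|Vx\|+\|Wx\|$, so both operators $(V\pm W)/(2t)$ are admissible. Since
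\[
A[V+W]+A[V-W]=2A[V]+2A[W],
\]
(\ref{adm}) gives $\|A[V]+A[W]\|_\tr\leq4t^2\eta^{-2}$. The same holds with $V'$ in place of $V$, and (\ref{key}) follows.

Next we remove the error in (\ref{key}) by a doubling argument of the kind introduced by Hyers \cite{hyers}. For $\Sigma\in\mathcal M_n$ let
\[
\Sigma_{(k)}=2^{-k}(\Sigma\oplus\cdots\oplus\Sigma)\qquad(2^k\text{ summands}).
\]
Then $\|\Sigma_{(k)}\|=2^{-k/2}\|\Sigma\|$. By Lemma \ref{ref} there are operators $W_k$ with $\Theta[W_k]=\Sigma_{(k)}$ and $\|W_k\|^2\leq32\cdot2^{-k/2}\|\Sigma\|$. For a square matrix of order $2^kn$, let $\tau_k$ denote the sum of its $2^k$ diagonal blocks of order $n$. The map $\tau_k$ is contractive for the trace norm. If $W',W''$ are the restrictions of $W_{k+1}$ to the two halves of its domain, then $\Theta[\sqrt2W']=\Theta[\sqrt2W'']=\Sigma_{(k)}$ and
\[
\tau_{k+1}A[W_{k+1}]=\tfrac12\tau_kA[\sqrt2W']+\tfrac12\tau_kA[\sqrt2W''].
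\]
By (\ref{key}), $\|\tau_{k+1}A[W_{k+1}]-\tau_kA[W_k]\|_\tr\leq C2^{-k/2}\|\Sigma\|$. Hence the limit
\[
\Psi(\Sigma)=\lim_k\tau_kA[W_k]
\]
exists and is within $C\|\Sigma\|$ of $A[W_0]$. Together with (\ref{key}) and Lemma \ref{basic}(c), this gives
\begin{equation}\label{approx}
\|A[V]-\Psi(\Theta[V])\|_\tr\leq C\|V\|^2\qquad\text{for every }V.
\end{equation}
By (\ref{key}) again, any operators $W_k$ with $\Theta[W_k]=\Sigma_{(k)}$ and $\|W_k\|\to0$ produce the same limit. Applying this remark to $W_k(T\oplus\cdots\oplus T)$, we obtain
\begin{equation}\label{natural}
\Psi(T^t\Sigma T)=T^t\Psi(\Sigma)T\qquad\text{for every }n\times m\text{ matrix }T.
\end{equation}

This identity determines $\Psi$. Taking $T=I\oplus(-I)$ shows that $\Psi(\Sigma\oplus\Sigma')$ is block diagonal. Taking the two coordinate inclusions shows that its blocks are $\Psi(\Sigma)$ and $\Psi(\Sigma')$. Taking $Tx=(x,x)$ then gives $\Psi(\Sigma+\Sigma')=\Psi(\Sigma)+\Psi(\Sigma')$. So $\Psi(\Sigma)=\sum_l\Psi^l(\Sigma^l)$, where each $\Psi^l$ is additive and satisfies (\ref{natural}).

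If $\sigma_l=1$, let $\lambda_l$ be the value of $\Psi^l$ at the $1\times1$ matrix $1$. Every symmetric matrix is a sum of matrices $\pm T^tT$ with $T$ a row, so $\Psi^l(\Sigma^l)=\lambda_l\Sigma^l$. If $\sigma_l=-1$, let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For every column $x\in\mathbb R^2$ we have $x^t\Psi^l(J)x=\Psi^l(x^tJx)=0$, so $\Psi^l(J)=\lambda_lJ$ for some $\lambda_l$. Every antisymmetric matrix is a sum of matrices $T^tJT$, so again $\Psi^l(\Sigma^l)=\lambda_l\Sigma^l$.

Put $A_0=A-\sum\lambda_l\Theta^l$. Now (\ref{approx}) reads $\|A_0[V]\|_\tr\leq C\|V\|^2$. Let $(x_i)_{i\leq n}$ and $(y_i)_{i\leq n}$ be sequences in $X_0$ of weak $\ell_2$-norm at most one, and let $V$ send the basis of $\ell_2^{2n}$ to $x_1,\ldots,x_n,y_1,\ldots,y_n$. Then $\|V\|^2\leq2$, and
\[
\sum_i|A_0(x_i,y_i)|\leq\|A_0[V]\|_\tr\leq2C .
\]
By density, $A_0$ is 2-dominated on $X$.
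\end{proof}

We can now answer both problems.

\begin{theorem}\label{main}
Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $s,a\geq0$ with $s+a\geq1$. There is a separable infinite dimensional Banach space $X$ over $\mathbb K$, of cotype 2, with $s$ symmetric and $a$ antisymmetric continuous bilinear forms $\Theta^1,\ldots,\Theta^{s+a}$, such that every $A\in\mathcal L(^2X)$ can be written uniquely as
\[
A=\sum_{l=1}^{s+a}\lambda_l\Theta^l+A_0,
\]
where $\lambda_l\in\mathbb K$ and $A_0$ is integral and 1-dominated. If some $\lambda_l$ is nonzero, then $A$ is not extendible and is $r$-dominated for no $r\geq1$.

In particular, for $s=0$ and $a=1$, every continuous scalar-valued 2-homogeneous polynomial on $X$ is integral, and
\[
\mathcal P_{d,r}(^2X)=\mathcal P(^2X),\qquad\mathcal L_{d,r}(^2X)\neq\mathcal L(^2X)\qquad\text{for every }r\geq1 .
\]
\end{theorem}

\begin{proof}
Suppose first that $\mathbb K=\mathbb R$, and take $X$ and $\Theta$ from Theorem \ref{construction}. By density $g(X)\leq K$, so $X$ has cotype 2. It is infinite dimensional by part (ii) of that theorem. In view of parts (ii) and (iii) and Lemma \ref{known}(e), the first two assertions will follow once we show that every 2-dominated form $A_0$ on $X$ is integral and 1-dominated.

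By Lemma \ref{known}(d) we may assume that $A_0(x,y)=\langle w_1x,w_2y\rangle$, where $w_1,w_2$ are contractions into a Hilbert space. Apply Lemma \ref{split} to $Q=E_k\oplus_1E_k$ and $w(x,y)=w_1x+w_2y$. For $x,y\in E_k$ we get
\[
A_0(x,y)=\E\big[T_+(x,0)\,T_-(0,y)\big].
\]
So $A_0$ has norm at most $16K^3$ on $E_k\otimes_\varepsilon E_k$, for every $k$, and therefore $A_0$ is integral. Moreover $|w_1x|\leq\|T_+(x,0)\|_2\leq C_0\|T_+(x,0)\|_1$, which gives
\[
\sum_j|w_1x_j|\leq4C_0K^{3/2}\|(x_j)\|_{w,1}
\]
on each $E_k$, hence on $X$. The same holds for $w_2$. By the Cauchy--Schwarz inequality, $A_0$ is 1-dominated.

For $\mathbb K=\mathbb C$, take the complexification of $X$ and of the forms $\Theta^l$. This space has cotype 2. A complex bilinear form on it is the extension of $A_1+iA_2$, where $A_1,A_2$ are real forms on $X$, and we decompose $A_1$ and $A_2$ separately. Complexification preserves integral forms and 1-summing operators, so the remainder is integral and 1-dominated. The proof of Theorem \ref{construction}(ii) applies unchanged to complex coefficients $\lambda_l$.

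Finally, let $s=0$ and let $A$ be symmetric. Taking symmetric parts in the decomposition shows that $A$ is the symmetric part of $A_0$. So $A$ is integral and 1-dominated, hence $r$-dominated for every $r\geq1$ by \cite[Lemma 2.1(b)]{BPR1}.
\end{proof}

\begin{remark}\rm
For $s=0$ and $a=1$ the exceptional form can even be made non-weakly compact as an operator $X\to X^*$. Insert infinitely many steps of a third kind in the construction. The $i$-th of them replaces $E$ by $E\oplus_1\mathbb Rz_i$ and sets $\Theta(z_i,x)=-\Theta(x,z_i)=\varphi(x)$ for $x\in E$, and $\Theta(z_i,z_i)=0$. Here $\varphi\in B_{E^*}$ equals one at $z_1,\ldots,z_{i-1}$; it exists because these vectors span $\ell_1^{i-1}$ isometrically. The bounds on $g$ and on $\|\Theta\|$ are unaffected, so the proofs above remain valid. The two iterated limits of $\Theta(z_i,z_j)$ are $1$ and $-1$. Thus $X$ is not Arens regular, although every symmetric operator $X\to X^*$ is integral. A space that is symmetrically regular but not regular was found earlier by Leung \cite{leung}.
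\end{remark}

\begin{thebibliography}{99}\small

\bibitem{blei} R. C. Blei, An elementary proof of the Grothendieck inequality, Proc. Amer. Math. Soc. 100 (1987), 58--60.

\bibitem{BPR1} G. Botelho, D. Pellegrino and P. Rueda, Dominated polynomials on infinite dimensional spaces, arXiv:0809.4496.

\bibitem{BPR2} G. Botelho, D. Pellegrino and P. Rueda, Dominated bilinear forms and 2-homogeneous polynomials, Publ. Res. Inst. Math. Sci. 46 (2010); arXiv:0905.2079.

\bibitem{bourgain} J. Bourgain, New Banach space properties of the disc algebra and $H^\infty$, Acta Math. 152 (1984), 1--48.

\bibitem{DD} J. C. D\'iaz and S. Dineen, Polynomials on stable spaces, Ark. Mat. 36 (1998), 87--96.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, Absolutely Summing Operators, Cambridge University Press, 1995.

\bibitem{hyers} D. H. Hyers, On the stability of the linear functional equation, Proc. Nat. Acad. Sci. U.S.A. 27 (1941), 222--224.

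\bibitem{Jar} H. Jarchow, C. Palazuelos, D. P\'erez-Garc\'ia and I. Villanueva, Hahn--Banach extension of multilinear forms and summability, J. Math. Anal. Appl. 336 (2007), 1161--1177.

\bibitem{kashin} B. S. Kashin, Diameters of some finite-dimensional sets and classes of smooth functions, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351.

\bibitem{kis} S. V. Kislyakov, On spaces with ``small'' annihilators, Zap. Nauchn. Sem. LOMI 65 (1976), 192--195.

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, On the best constant in the Khinchin--Kahane inequality, Studia Math. 109 (1994), 101--104.

\bibitem{leung} D. H. Leung, Some remarks on regular Banach spaces, Glasgow Math. J. 38 (1996), 243--248.

\bibitem{pietsch} A. Pietsch, Ideals of multilinear functionals, in: Proceedings of the Second International Conference on Operator Algebras, Ideals and their Applications in Theoretical Physics (Leipzig, 1983), Teubner, 185--199.

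\bibitem{acta} G. Pisier, Counterexamples to a conjecture of Grothendieck, Acta Math. 151 (1983), 181--208.

\bibitem{cbms} G. Pisier, Factorization of Linear Operators and Geometry of Banach Spaces, CBMS Regional Conference Series 60, Amer. Math. Soc., 1986.

\bibitem{vol} G. Pisier, The Volume of Convex Bodies and Banach Space Geometry, Cambridge University Press, 1989.

\bibitem{RS} C. A. Rogers and G. C. Shephard, Convex bodies associated with a given convex body, J. London Math. Soc. 33 (1958), 270--281.

\bibitem{ST} S. J. Szarek and N. Tomczak-Jaegermann, On nearly Euclidean decomposition for some classes of Banach spaces, Compositio Math. 40 (1980), 367--385.

\end{thebibliography}

\end{document}
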